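\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ric}{\mathrm{r}}
\newcommand{\ein}{\mathrm{e}}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Non-Einstein critical metrics on the four-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A metric on a closed four-manifold is \emph{$t$-critical} if it is a
stationary point of the integral of $|W|^2+t\,\sca^2$, where $W$ is the Weyl
tensor and $\sca$ the scalar curvature. The values $t=1/6$ and $t=2/3$
correspond to the $L^2$ norms of the curvature tensor and of the Ricci
tensor. We prove that, for every $t>0$ other than $t=1$, the four-sphere
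carries a $t$-critical metric which is not Einstein. These metrics have
constant positive scalar curvature, are invariant under
$\mathrm{O}(2)\times\mathrm{O}(3)$, and descend to the real projective space.
Outside a circle they are conformal to products of surfaces.
\end{abstract}

\maketitle

\section{Introduction}\label{in}

Given $t\in\bbR$, we call a Riemannian metric $g$ on a closed four-manifold
$M$ \emph{$t$-critical} if it is a critical point of the functional
\begin{equation}\label{bt}
\cB_t(g)=\int_M\big(|W|^2+t\,\sca^2\big)\,dg
\end{equation}
on the space of all metrics. By formula (\ref{cgb}) below, $t=1/6$ and $t=2/3$
amount to the $L^2$ norms of the curvature and Ricci tensors, whose critical
points have been studied since the work of Berger \cite{Be}; see also
\cite[Ch.\,4]{B}.

The classical critical metrics of $\int|R|^2$ are absolute minima: Einstein
metrics, and scalar-flat half conformally flat ones \cite{L}. The second kind
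cannot exist on $S^4$. Gursky and Viaclovsky proved that the round metric of
$S^4$ is a strict local minimum of $\cB_t$ for $0<t<1$ \cite{GV1}. Streets
\cite{St} and Bour \cite{Bo} showed that the round metric attracts the
gradient flow of $\int|R|^2$ from initial metrics of small energy and positive
Yamabe constant. Critical metrics are also known to be rigid under various
pointwise curvature conditions \cite{C,Bn,EP}. The non-Einstein $t$-critical
metrics obtained by gluing in \cite{GV2} have special negative values of $t$,
and live on other manifolds. This leaves the question of global rigidity:
\emph{must a $t$-critical metric on $S^4$ be Einstein?} To our knowledge it
has been open for every $t>0$.

We show in Theorem~\ref{main} that the answer is negative for all $t>0$ except
possibly $t=1$. In particular, it is negative for both $\int|R|^2$ and
$\int|\ric|^2$.

Our starting point is the treatment of conformal products by Derdzinski, Park
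and Shin \cite{DPS}. For a metric conformal to a product of surfaces, both
halves $W^\pm$ of the Weyl tensor have the same spectrum, determined by the
sum of the two Gaussian curvatures. With a Killing field on one surface and
constant curvature on the other, curvature conditions become ordinary
differential equations \cite[Sects.\,8 and 14]{DPS}. The condition solved in
\cite{DPS}, that of being weakly Einstein, is the vanishing of the algebraic
part of the gradient of $\int|R|^2$. We apply the same ansatz to the whole
gradient.

The resulting equations are not new. Their Lorentzian version was derived in
quadratic gravity, also by a conformal change, by Pravda, Pravdov\'a,
Podolsk\'y and \v Svarc \cite{PPPS,SPPP}, and local solutions with a regular
center go back to Stelle \cite{Se}. The analogous equations with
$\mathrm{U}(2)$ symmetry appear in \cite{O,NW}. Our contribution is the global
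analysis, a shooting argument of the general kind used for Einstein metrics by
B\"ohm \cite{Bh}.

Sects.\,\ref{cp} -- \ref{id} produce a one-parameter family of solutions which
are smooth along a circle. In Sects.\,\ref{ty} and \ref{tr} we divide them into
three types. Two of the types are open conditions, and the third consists of
metrics on $S^4$. Sects.\,\ref{lg} and \ref{sm} deal with large and small
values of the parameter, and the proof is completed in Sect.\,\ref{pf}.
Sect.\,\ref{pn} lists some properties of the examples.

\section{Preliminaries}\label{pr}

The symbols $R,W,\ric,\sca$ and $\ein=\ric-\sca g/4$ denote the curvature,
Weyl and Ricci tensors, the scalar curvature and the Einstein tensor of a
metric $g$ in dimension four. Norms are tensor norms, so that
$|R|^2=|W|^2+2|\ric|^2-\sca^2/3$. For closed $M$ the Chern-Gauss-Bonnet formula
$32\pi^2\chi(M)=\int(|W|^2-2|\ric|^2+2\sca^2/3)\,dg$ gives
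\begin{equation}\label{cgb}
\int_M|R|^2dg=2\cB_{1/6}-32\pi^2\chi(M),\qquad
\int_M|\ric|^2dg=\tfrac12\cB_{2/3}-16\pi^2\chi(M).
\end{equation}
If $g=\psi^2\bar g=\bar g/\hi^2$, then $|W|^2dg$ is the same for $g$ and
$\bar g$, while
\begin{equation}\label{cnf}
\mathrm{a)}\ \ \sca\psi^3=\bar\sca\psi-6\bar\Delta\psi,\qquad
\mathrm{b)}\ \ \ein=\bar\ein
+2\hi^{-1}\big[\bar\nabla d\hi-\tfrac14(\bar\Delta\hi)\bar g\big].
\end{equation}

\begin{rem}\label{prod}
A product $\bar g$ of surface metrics is locally K\"ahler for both
orientations. Hence each of $\bar W^\pm$ has the spectrum
$(\bar\sca/6,-\bar\sca/12,-\bar\sca/12)$; see \cite{D} and
\cite[Remark 2.3]{DPS}. Thus $|\bar W|^2=\bar\sca^2/3$.
\end{rem}

\begin{rem}\label{grad}
The gradient $T$ of $\cB_t$ is a symmetric $2$-tensor given by a natural local
formula in $g$. It is therefore defined on noncompact manifolds as well, and is
invariant under isometries. Diffeomorphism invariance of $\cB_t$ makes it
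divergence-free. When $\sca$ is constant, $T=B-2t\sca\ein$, where $B$ is the
Bach tensor, normalized as in \cite[Sect.\,1]{GV2}.
\end{rem}

\section{The existence theorem}\label{ex}

We let $\mathrm{O}(2)\times\mathrm{O}(3)$ act linearly on
$S^4\subseteq\bbR^2\times\bbR^3$.

\begin{thm}\label{main}
For every $t\in(0,\infty)\smallsetminus\{1\}$ there exists a smooth
$t$-critical metric on $S^4$ which is invariant under
$\mathrm{O}(2)\times\mathrm{O}(3)$, has constant positive scalar curvature,
and is not Einstein, half conformally flat, or Bach-flat. It descends to a
metric on $\bbR\mathrm{P}^4$. In particular, each of the functionals
$\int|R|^2$ and $\int|\ric|^2$ has a non-Einstein critical point on $S^4$.
\end{thm}

From now on $t>0$ is fixed, and
\begin{equation}\label{mu}
\mu=\frac1{6t},\qquad\nu=1+2\mu,\qquad\ell=\sqrt{\mu/12}.
\end{equation}

\section{Conformal products with a round factor}\label{cp}

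Let $h$ be the metric of the unit two-sphere, $\theta$ an angular coordinate,
and $F,\psi$ positive functions of a variable $x$, with $(\ )'=d/dx$. We set
\begin{equation}\label{met}
g=\psi^2\bar g,\qquad\bar g=F^{-1}dx^2+F\,d\theta^2+h,\qquad\hi=1/\psi.
\end{equation}
The product metric $\bar g$ has the scalar curvature $u=2-F''$ and the volume
element $dx\,d\theta\,dh$, while $\bar\Delta\psi=(F\psi')'$. Consider the
following system, imposed on $F,\psi$ and a third function $v$:
\begin{equation}\label{sys}
\begin{array}{rl}
\mathrm{a)}&F''=2-u,\quad\text{where }\,u=(v-\psi^2)/2,\\[2pt]
\mathrm{b)}&v''=6\psi'^2,\\[2pt]
\mathrm{c)}&6(F\psi')'=u\psi-\mu\psi^3.
\end{array}
\end{equation}

\begin{lem}\label{red}
If {\rm(\ref{sys})} holds on an interval, then $g$ has the scalar curvature
$\sca=\mu$. In the orthonormal frame adapted to {\rm(\ref{met})}, the gradient
of $\cB_t$ is $T=c\,\psi^{-4}\mathrm{diag}(1,1,-1,-1)$, with a constant $c$.
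\end{lem}

\begin{proof}
The first claim is (\ref{cnf}-a). Consequently, $\int(\sca-\mu)^2dg$ has zero
first variation at $g$, and so $\int\sca^2dg$ has the same first variation as
$\int(2\mu\sca-\mu^2)\,dg$. We now use Remark~\ref{prod}, (\ref{cnf}-a) and the
equality $6t\mu=1$. Under compactly supported variations of $F$ and $\psi$,
the first variation of $\cB_t$ is a constant multiple of that of
\[
\int\big(u^2+u\psi^2+6F\psi'^2-\tfrac12\mu\psi^4\big)\,dx,\qquad u=2-F''.
\]
The Euler-Lagrange equations of this integral are (\ref{sys}-b), for
$v=2u+\psi^2$, and (\ref{sys}-c). Both variations therefore vanish.

Invariance under $\mathrm{O}(2)\times\mathrm{O}(3)$ gives
$T=\mathrm{diag}(T_1,T_2,T_3,T_3)$, with functions $T_j$ of $x$. Varying $\psi$
shows that $T$ is traceless, and varying $F$ shows that $T_1=T_2$. Thus
$T_3=-T_1$, and the condition $\mathrm{div}\,T=0$ reads
$T_1'+4T_1\psi'/\psi=0$.
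\end{proof}

The system (\ref{sys}) is preserved by the \emph{rescalings}
\begin{equation}\label{scl}
(F,\psi,v)(x)\ \longmapsto\
\big(\lambda^2F(x/\lambda),\,\psi(x/\lambda),\,v(x/\lambda)\big),
\qquad\lambda>0.
\end{equation}

\section{Solutions regular along a circle}\label{rg}

Substituting $\psi=\sqrt\alpha\,f$ and $v=\alpha\omega$, with a constant
$\alpha>0$, we rewrite (\ref{sys}) as
\begin{equation}\label{nrm}
F''=2-\tfrac12\alpha(\omega-f^2),\quad\omega''=6f'^2,\quad
12P'=\alpha f(\omega-\nu f^2),\quad P=Ff'.
\end{equation}
These equations make sense for all real $\alpha$. For $x<0$ let $\rho=-1/x$ and
$z=\rho^2$, so that $\rho'=\rho^2$.

\begin{lem}\label{loc}
For any $\alpha,\beta\in\bbR$ the system {\rm(\ref{nrm})} has, near
$x=-\infty$, a unique solution such that $A=F/x^2$, $f/\rho$ and $\omega/z$ are
convergent power series in $z$ with the constant term $1$, and
$A=1+\beta z+O(z^2)$. These series depend analytically on $(z,\alpha,\beta)$.
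With $\ve=\beta+\alpha\ell^2$,
\begin{equation}\label{exp}
\rho^{-3}(1/f)''=\tfrac23\ve+O(z),\qquad
u=\tfrac1{30}\alpha\ve\rho^4+O(\rho^6).
\end{equation}
\end{lem}

\begin{proof}
We work in the Banach algebra of power series $\sum c_jz^j$ with the norm
$\sum|c_j|\kappa^j$, where $\kappa>0$. Let $I$ denote integration with respect
to $x$ from $-\infty$, so that $I\rho^j=\rho^{j-1}/(j-1)$ if $j\ge2$. Given
series $A,P$ with the constant term $1$ and $\|A-1\|,\|P-1\|\le1/2$, put
$f=I(zP/A)$ and $\omega=6I^2(f'^2)$. Both $f/\rho$ and $\omega/z$ have the
constant term $1$. Hence $\omega-f^2=O(z^2)$, and we may define
\[
\tilde A=1+\beta z-\tfrac12\alpha z\,I^2(\omega-f^2),\qquad
\tilde P=1+\tfrac1{12}\alpha\,I[f(\omega-\nu f^2)].
\]
The required solutions are the fixed points of
$(A,P)\mapsto(\tilde A,\tilde P)$. Each of $\tilde A-1$ and $\tilde P-1$ is $z$
times an analytic function of $(A,P,\alpha,\beta)$. For bounded
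$(\alpha,\beta)$, that function and its differential are bounded independently
of $\kappa$. As $\|z\|=\kappa$, for small $\kappa$ we have a contraction
depending analytically on the parameters.

Next, $P=1-\alpha\ell^2z+O(z^2)$, and so $f'=zP/A=z-\ve z^2+O(z^3)$. This gives
$f=\rho-\ve\rho^3/3+O(\rho^5)$ and $\omega=z-3\ve z^2/5+O(z^3)$, which yields
(\ref{exp}).
\end{proof}

For $\alpha>0$ let $S(\alpha,\beta)$ be the resulting solution of (\ref{sys}),
continued to the maximal interval $(-\infty,x_*)$ on which $F$ and $\psi$ are
positive. Below, a \emph{solution} always means one of these. The rescaling
(\ref{scl}) turns $S(\alpha,\beta)$ into $S(\lambda^2\alpha,\lambda^2\beta)$.
Thus every solution is a rescaled version of one of
\begin{equation}\label{fam}
S_\ve=S(1,\ve-\ell^2),\qquad\ve\in\bbR.
\end{equation}
The solution $S_0$ is explicit, and describes the round metric of curvature
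$\ell^2$:
\begin{equation}\label{rnd}
F=x^2-\ell^2,\qquad\hi=-x,\qquad v=x^{-2},\qquad u=0,\qquad x_*=-\ell.
\end{equation}

\begin{rem}\label{circ}
For any solution,
$g=(\psi/\rho)^2[A^{-1}d\rho^2+A\,d\theta^2+\rho^2h]$. Treating $\rho$ as the
radial coordinate in $\bbR^3$, we see that $g$ extends smoothly to a
neighborhood of the circle $S^1\times\{0\}$ in $S^1\times\bbR^3$, whatever the
period of $\theta$. The tensor $T$ is then bounded near that circle, where
$\psi\to0$. Hence $c=0$ in Lemma~\ref{red}, that is, $T=0$.
\end{rem}

\section{Some identities}\label{id}

With a solution we associate the functions
\[
p=F\psi',\quad m=Fv',\quad w=u^2+\tfrac12\mu\psi^4,\quad
V=2m-F'v-6\psi p,\quad Z=F^2\hi''.
\]
First,
\begin{equation}\label{ham}
F'v'+6F\psi'^2=2v-w.
\end{equation}
Indeed, by (\ref{sys}), the difference of the two sides has the derivative
$u(2u'-v'+2\psi\psi')=0$, and it tends to $0$ as $x\to-\infty$. From
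(\ref{ham}) and (\ref{sys}),
\begin{equation}\label{mv}
m'=2v-w,\qquad V'=w.
\end{equation}
Since $v,v'$ and $V$ tend to $0$ as $x\to-\infty$, it follows that
\begin{equation}\label{pos}
v,\ v',\ m,\ V\ \text{ are positive, and }\,v\,\text{ is convex.}
\end{equation}
As $v=2u+\psi^2$, there is $C=C(t)$ such that
\begin{equation}\label{elm}
v^2+\psi^4\le Cw,\qquad|p'|\le C\psi w^{1/2},\qquad|p'|\le Cw^{3/4}.
\end{equation}
In particular, $2v-w/2$ is bounded above by a constant depending only on $t$.
Integrating the first equality in (\ref{mv}), and using positivity of $m$, we
get the basic estimate
\begin{equation}\label{bas}
\int_{x_1}^xw\,dx\le2m(x_1)+C(x-x_1)\qquad\text{whenever }\,x_1<x<x_*.
\end{equation}

The remaining identities involve $\hi$. Since
$\psi^3\hi''=2\psi'^2-\psi\psi''$,
\begin{equation}\label{upp}
\mathrm{a)}\ \ u''=\hi''/\hi^3,\qquad
\mathrm{b)}\ \ \psi^2Z=2p^2/\psi+F'p-Fp'.
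\end{equation}
We also have
\begin{equation}\label{zp}
Z'=-F\big[\hi^2\hi'(2F'u'+u^2-4u)+\tfrac16(\hi u'-\hi'u)\big].
\end{equation}
To see this, write (\ref{sys}-c) as
\begin{equation}\label{scp}
\mu=\hi^2u+6\hi(F\hi')'-12F\hi'^2,
\end{equation}
and set $Y=3F\hi''+F'\hi'-2\hi+\hi u/2$. The derivative of (\ref{scp}) is
\[
0=\hi(\hi u'-\hi'u)-6\hi'Y+6\hi Z'/F.
\]
On the other hand, (\ref{ham}) with $v=2u+\hi^{-2}$, and with $\mu$ replaced by
the right-hand side of (\ref{scp}), reads $Y=-\hi^3(2F'u'+u^2-4u)$. This proves
(\ref{zp}).

\section{Three types of solutions}\label{ty}

We write $\delta=x_*-x$, and use the subscript $*$ for limits as $x\to x_*$.

\begin{lem}\label{tri}
Every solution has $x_*<\infty$, and the limits $F_*,F'_*,p_*,m_*$ are finite.
The solution is of exactly one of the following types.
\begin{enumerate}
\item[{\rm I.}] $F_*>0$ and $\psi_*=0>p_*$.
\item[{\rm II.}] $F_*=0>F'_*$ and $p_*>0$.
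\item[{\rm III.}] $F_*=0>F'_*$ and $p_*=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $x_*$ were infinite, $v$ would grow at least linearly by (\ref{pos}), and
$w$ at least quadratically, contrary to (\ref{bas}). Thus $x_*<\infty$, and $w$
is integrable near $x_*$. By (\ref{elm}), so are $F''$, $p'$ and $m'$, which
gives the limits.

If $F_*>0$, then $\psi'=p/F$ and $v'=m/F$ have finite limits, and (\ref{sys})
can be solved past $x_*$. Maximality gives $\psi_*=0$. Uniqueness for the
equation (\ref{sys}-c) then gives $p_*\ne0$, and so $p_*<0$.

Now let $F_*=0$. Then $F'_*\le0$, and $1/F$ is not integrable near $x_*$. Since
$\psi>0$, this implies that $p_*\ge0$. Suppose that $F'_*=0$. As $F''$ is
square-integrable, $F'=O(\delta^{1/2})$ and $F=O(\delta^{3/2})$. As $v$ is
increasing and square-integrable, $v=o(\delta^{-1/2})$. Therefore $F'v\to0$.
Also $m_*=0$, for otherwise $v'=m/F$ would be at least a positive multiple of
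$\delta^{-3/2}$, and $v$ would not be $o(\delta^{-1/2})$. However, $V$ is
positive and increasing. Hence $F(\psi^2)'=2\psi p$ is bounded above, near
$x_*$, by a negative constant. This forces $\psi^2\to-\infty$, which is absurd.
\end{proof}

Rescalings do not change the type.

\begin{lem}\label{cls}
For a solution of type {\rm III}, and a suitable period of $\theta$, the metric
{\rm(\ref{met})} extends to a smooth
$\mathrm{O}(2)\times\mathrm{O}(3)$-invariant $t$-critical metric on $S^4$.
\end{lem}

\begin{proof}
By (\ref{elm}) and H\"older's inequality, $p=O(\delta^{1/4})$. Thus
$\psi'=O(\delta^{-3/4})$ and $v''=O(\delta^{-3/2})$, so that $\psi$ and $v$
extend continuously to $x_*$. Suppose that they are of class $C^j$ up to $x_*$.
Then $F$ is $C^{j+2}$ and $p$ is $C^{j+1}$. Since $F_*=p_*=0\ne F'_*$, the
quotient $\psi'=(p/\delta)/(F/\delta)$ is $C^j$. Hence $\psi$ and $v$ are
$C^{j+1}$. By induction, $F,\psi,v$ are smooth up to $x_*$.

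Near $x_*$, (\ref{sys}-c) and $p_*=0$ give
$|\psi'(x)|\le C\sup_{[x,x_*]}\psi$. If $\psi_*$ were zero, $\psi$ would thus
vanish identically near $x_*$. Consequently, $\psi_*>0$.

Let $\theta$ have the period $4\pi/|F'_*|$. In the polar coordinates
$\sqrt\delta$ and $|F'_*|\theta/2$ on a disk $D^2$, both $\psi$ and the metric
$F^{-1}dx^2+F\,d\theta^2$ are smooth at the center. Combined with
Remark~\ref{circ}, this extends $g$ to
$(S^1\times D^3)\cup(D^2\times S^2)=S^4$, and $T=0$ there.
\end{proof}

\section{A trapping lemma}\label{tr}

\begin{lem}\label{trap}
Given $K\ge1$, there exist $\eta,C>0$, depending only on $K$ and $t$, with the
following property. Suppose that a solution satisfies, at some $x_1<x_*$,
\begin{equation}\label{hyp}
1/K<-F'<K,\qquad m<K,\qquad F<\eta.
\end{equation}
\begin{enumerate}
\item[{\rm(a)}] Then $x_*-x_1\le2KF(x_1)$, while $1/(2K)\le-F'\le2K$ on
$[x_1,x_*)$, and the integral of $w$ over $[x_1,x_*)$ is at most $C$.
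\item[{\rm(b)}] If, in addition, $F^{1/2}\psi<\eta p$ at $x_1$, the solution is
of type {\rm II}.
\item[{\rm(c)}] If $F^{1/2}\psi<\eta p$ and $p<\eta\psi$ at $x_1$, then
$\hi''<0$ on $[x_1,x_*)$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $\eta\le1$, and let $C$ denote various constants depending only on $K$
and $t$. The subscript $1$ refers to values at $x_1$.

On $J=[x_1,x_*)\cap[x_1,x_1+2K\eta]$ we have $\int_Jw\le C$, by (\ref{bas}).
Hence $|F'-F'_1|\le C\eta^{1/2}\le1/(2K)$ on $J$, if $\eta$ is small.
Positivity of $F$ now gives $\delta_1\le2KF_1$, and (a) follows. Note that
$F\ge\delta/(2K)$ on $[x_1,x_*)$.

In (b), $p_1>0$. As long as $p_1/2\le p\le2p_1$, we have
\begin{equation}\label{log}
\psi_1\le\psi\le\psi_1+4Kp_1\log(\delta_1/\delta).
\end{equation}
By (\ref{elm}), (a) and the Schwarz inequality, the integral of $|p'|$ over
such an interval is at most
\[
C\|\psi\|_{L^2}\le C\delta_1^{1/2}(\psi_1+p_1)\le C\eta^{1/2}p_1.
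\]
For small $\eta$ this is less than $p_1/2$. Thus $p_1/2\le p\le2p_1$ on all of
$[x_1,x_*)$, and $p_*>0$, which proves (b).

In (c), the solution is of type II, and so $F\le2K\delta$. The functions $v$
and $\psi^2$ are increasing, with bounded $L^2$ norms. Hence both are at most
$C\delta^{-1/2}$. From (\ref{sys}-c) and (\ref{log}),
\[
F|p'|\le C\delta^{1/2}\psi\le C\delta_1^{1/2}(\psi_1+p_1)\le C\eta^{1/2}p.
\]
Also $p\le2\eta\psi$. By (\ref{upp}-b),
$\psi^2Z\le[4\eta-1/(2K)+C\eta^{1/2}]\,p$, which is negative for small $\eta$.
\end{proof}

Let $\cE_{\mathrm I}$ and $\cE_{\mathrm{II}}$ be the sets of all $\ve\in\bbR$
for which $S_\ve$ is of type I or, respectively, II. Let
$\cE_{\mathrm{II}}^-$ consist of those negative $\ve\in\cE_{\mathrm{II}}$ for
which $\hi''<0$ on the whole interval $(-\infty,x_*)$.

\begin{lem}\label{opn}
The sets $\cE_{\mathrm I}$, $\cE_{\mathrm{II}}$ and $\cE_{\mathrm{II}}^-$ are
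open.
\end{lem}

\begin{proof}
In type I, $\psi$ crosses zero transversally at a point where (\ref{sys}) is
nonsingular, and this persists for nearby $\ve$.

In type II, $\psi$ is comparable to $|\log\delta|$ near $x_*$, and $p\to p_*>0$.
For a suitable $K$, all hypotheses of Lemma~\ref{trap} therefore hold at some
$x_1$ close to $x_*$. They continue to hold at $x_1$ for nearby $\ve$, and we
may apply (b) and (c). Finally, if $\ve<0$, negativity of $\hi''$ on
$(-\infty,x_1]$ also persists. Namely, $\rho^{-3}\hi''$ is continuous in
$(\rho,\ve)$ up to $\rho=0$, where it equals $2\ve/3$ by (\ref{exp}).
\end{proof}

\section{Large values of the parameter}\label{lg}

The solution $S(\alpha,\pm1)$ is a rescaled version of $S_\ve$, with
$\ve=\ell^2\pm1/\alpha$. We will let $\alpha\to0$. Note that the conditions in
(b) and (c) of Lemma~\ref{trap} are unchanged when $\psi$ and $p$ are
multiplied by the same positive constant.

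\begin{lem}\label{neg}
The set $\cE_{\mathrm{II}}^-$ is nonempty.
\end{lem}

\begin{proof}
For $(\alpha,\beta)=(0,-1)$, Lemma~\ref{loc} gives $F=x^2-1$, $P=1$ and
$f=\mathrm{artanh}\,\rho$ on $(-\infty,-1)$. The analog of (\ref{upp}-b) reads
$F^2f^2(1/f)''=2(1/f-1/\rho)$, which is negative. As $x\to-1$, we have $F\to0$,
$F'\to-2$, $f\to\infty$ and $F^{1/2}f\to0$.

Choose $K=3$ and $x_1<-1$ close to $-1$. For small $\alpha>0$, the solution
$S(\alpha,-1)$ satisfies all hypotheses of Lemma~\ref{trap} at $x_1$, since
$m=\alpha F\omega'$. It also has $\hi''<0$ on $(-\infty,x_1]$, as in the proof
of Lemma~\ref{opn}. Our claim follows from (b) and (c).
\end{proof}

\begin{lem}\label{big}
The set $\cE_{\mathrm{II}}$ contains a positive number.
\end{lem}

\begin{proof}
For $(\alpha,\beta)=(0,1)$ we have $F=1+x^2$, $P=1$ and $f=\pi/2+\arctan x$, so
that $\omega(0)=3$ and $\omega'(0)=3\pi/2$. For $\beta=1$ and small $\alpha>0$,
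the values of $F,F',P,f,\omega,\omega'$ at $x=0$ are therefore close to
$1,0,1,\pi/2,3,3\pi/2$.

Set $\xi_0=1/(200\nu)$. We claim that, for small $\alpha$, the solution exists
on $[0,\xi_0/\alpha]$ and satisfies there
\begin{equation}\label{bst}
F\ge(1+x^2)/2,\qquad1/2\le P\le2+100\alpha x^2.
\end{equation}
Suppose that (\ref{bst}) holds on a subinterval $[0,X]$. On that subinterval,
$0<f'\le4/(1+x^2)+200\alpha$. Integrating $f'$ and $6f'^2$, we get, for small
$\alpha$,
\begin{equation}\label{bnd}
1\le f\le10,\qquad4\le\omega'\le200,\qquad0<\omega\le4+200x.
\end{equation}
By (\ref{nrm}), $-1000\nu\alpha\le12P'\le10\alpha(4+200x)$, and so
\[
P(0)-\tfrac5{12}\le P\le P(0)+4\xi_0+84\alpha x^2.
\]
Similarly, $7/5\le F''\le3$. These bounds make all inequalities in (\ref{bst})
strict, and the claim follows by continuation.

Now apply (\ref{scl}) with $\lambda=\alpha$. Thus $\xi=\alpha x$ is the new
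variable, and $\Phi=\alpha^2F$ replaces $F$. With dots denoting $d/d\xi$, and
$\Pi=\Phi\dot f=\alpha P$, the equations are
\begin{equation}\label{lim}
\ddot\Phi=2-\tfrac12(v-\alpha f^2),\qquad\ddot v=6\alpha\dot f^2,\qquad
12\dot\Pi=f(v-\nu\alpha f^2).
\end{equation}
At $\xi=\xi_0$, the values of $\Phi,\dot\Phi,v,\dot v,f,\Pi$ remain bounded as
$\alpha\to0$, by (\ref{bst}), (\ref{bnd}) and the bounds on $F''$. Moreover,
\[
\Phi\ge\xi_0^2/2,\qquad v\ge0,\qquad\dot v\ge4,\qquad f\ge1,\qquad\Pi\ge0
\]
at $\xi_0$. Along a sequence $\alpha\to0$ these values converge to initial data
of a solution of (\ref{lim}) with $\alpha=0$.

In the limit solution, $v$ is affine and increasing, and so $\Phi$ is a cubic
polynomial with a negative leading coefficient. Let $\xi_*$ be its first zero
after $\xi_0$. The convergence takes place on every compact subinterval of
$[\xi_0,\xi_*)$, and (\ref{ham}) becomes $\dot\Phi\dot v=2v-v^2/4$. If
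$\dot\Phi(\xi_*)$ were zero, we would have $v(\xi_*)=8$ and
$\ddot\Phi(\xi_*)=-2$, contrary to positivity of $\Phi$ before $\xi_*$. Hence
$\dot\Phi(\xi_*)<0$. Also $m=\Phi\dot v\to0$ as $\xi\to\xi_*$.

Since $\dot f=\Pi/\Phi$ and $12\dot\Pi=fv$, both $f$ and $\Pi$ are positive and
increasing on $(\xi_0,\xi_*)$. Therefore
\[
f(\xi)\le f(\xi_0)+\Pi(\xi)\int_{\xi_0}^\xi\Phi^{-1}d\xi,
\]
and $\Phi^{1/2}f/\Pi\to0$ as $\xi\to\xi_*$. The hypotheses of
Lemma~\ref{trap}(b) thus hold, for a suitable $K$, at some point before
$\xi_*$. They then hold for all small $\alpha$ in our sequence, and the
corresponding solutions are of type II.
\end{proof}

\section{Small values of the parameter}\label{sm}

Let $U$ and $N$ be the derivatives of $u$ and $Z$ with respect to $\ve$, at
$\ve=0$, in the family (\ref{fam}). They are functions on $(-\infty,-\ell)$.

\begin{lem}\label{lin}
If $t<1$, then $N$ tends to a finite limit $N_0>0$ as $d=-\ell-x\to0$, while
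$U'=O(1/d)$ and $U=O(|\log d|)$. If $t>1$, then $N<0$ at some point.
\end{lem}

\begin{proof}
Put $k=U-xU'$. Linearizing (\ref{upp}-a) and (\ref{zp}) at (\ref{rnd}), we get
\begin{equation}\label{keq}
N=-x^3F^2U''=x^2F^2k',\qquad N'=-F\big(4x^2+\tfrac16\big)k,
\end{equation}
with $F=x^2-\ell^2$. By Lemma~\ref{loc}, $k=H(y)/(6x^4)$, where
$y=\ell^2/x^2\in(0,1)$ and $H$ is analytic at $y=0$, with $H(0)=1$. Since
$1/(6\ell^2)=12t$, (\ref{keq}) becomes
\begin{equation}\label{hyg}
\begin{array}{l}
N=\frac13|x|(1-y)^2(2H+yH_y),\\[4pt]
y(1-y)H_{yy}+\big(\frac52-\frac92y\big)H_y=3(1-t)H.
\end{array}
\end{equation}
The Taylor coefficients $H_j$ of $H$ thus satisfy
\[
\frac{H_{j+1}}{H_j}=\frac{j^2+7j/2+3(1-t)}{j^2+7j/2+5/2}=1+O(j^{-2}).
\]
If $t<1$, they are positive and tend to a finite limit $H_\infty>0$. Then
$(1-y)^2H\to0$ and $(1-y)^2H_y\to H_\infty$ as $y\to1$. Hence
$N\to\ell H_\infty/3$. By (\ref{keq}), $U''=O(d^{-2})$, which gives the bounds
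on $U'$ and $U$.

Let $t>1$. The equation for $H$ can be written as
\[
\big[y^{5/2}(1-y)^2H_y\big]_y=3(1-t)\,y^{3/2}(1-y)H.
\]
If $H$ were positive on $(0,1)$, the bracket would be negative and decreasing,
and $H$ would tend to $-\infty$ as $y\to1$. Thus $k$, which is positive near
$-\infty$, has a zero. Consequently, $k'$ and $N$ are negative somewhere.
\end{proof}

The linearization is not uniform near $x_*$, and so the next lemma needs a
separate estimate.

\begin{lem}\label{sml}
If $t<1$, then $\cE_{\mathrm I}$ contains all sufficiently small $\ve>0$.
\end{lem}

\begin{proof}
Fix $K$ with $1/K<2\ell<K$, and let $x_1=-\ell-d$. We will first choose $d>0$
small, and then $\ve>0$ small in terms of $d$. The positive constants $c,C$
below depend on neither.

By (\ref{rnd}), $S_\ve$ satisfies (\ref{hyp}) at $x_1$. Suppose that it is not
of type I. Then $F_*=0$, and Lemma~\ref{trap}(a) gives
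$c\delta\le F\le C\delta$ and $|F'|\le C$ on $[x_1,x_*)$. In particular,
$\delta_1=x_*-x_1$ lies between $cd$ and $Cd$. From (\ref{rnd}) and
Lemma~\ref{lin} we have, at $x_1$,
\[
\begin{array}{c}
|Z-\ve N_0|\le\ve N_0/4,\qquad|u'|\le C\ve/\delta_1,\qquad
|u|\le C\ve|\log\delta_1|,\\[3pt]
-2\le\hi'\le0,\qquad\ell\le\hi\le2\ell.
\end{array}
\]

Consider the largest interval starting at $x_1$ on which
\begin{equation}\label{win}
\delta\ge\ve^5\qquad\text{and}\qquad\ve N_0/2\le Z\le2\ve N_0.
\end{equation}
There $c\ve/\delta^2\le\hi''\le C\ve/\delta^2$, and $\ve|\log\delta|\le1$.
Integrating, we obtain
\[
-2\le\hi'\le C\ve/\delta,\qquad\ell/2\le\hi\le C.
\]
Now (\ref{upp}-a) gives $|u'|\le C\ve/\delta$ and $|u|\le C\ve|\log\delta|$.
Thus $|u|\le C$ and $|u|\le C\ve/\delta$. By (\ref{zp}),
\[
|Z'|\le C\delta\,(1+\ve/\delta)\,\ve/\delta=C\ve(1+\ve/\delta).
\]
The total variation of $Z$ on our interval is therefore at most
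$C\ve(d+\ve|\log\ve|)$, which is less than $\ve N_0/4$ for small $d$ and $\ve$.
Hence (\ref{win}) holds up to the point $x_2$ at which $\delta=\ve^5$.

At $x_2$ we have
$\hi'\ge-2+c\ve(1/\delta-1/\delta_1)\ge c\ve/(2\delta)$. It follows that
$p(x_2)=-F\hi'/\hi^2\le-c\ve$, with a new $c$. On the other hand, by
(\ref{elm}), Lemma~\ref{trap}(a) and H\"older's inequality,
$|p_*-p(x_2)|\le C\ve^{5/4}$. For small $\ve$ this gives $p_*<0$, although
$p_*\ge0$ in types II and III.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{pf}

We first find $\ve\ne0$ such that $S_\ve$ is of type III.

Let $t<1$. The sets $\cE_{\mathrm I}$ and $\cE_{\mathrm{II}}$ are open and
disjoint. By Lemmas~\ref{big} and~\ref{sml}, both meet $(0,\infty)$. Some
$\ve>0$ therefore lies in neither, and Lemma~\ref{tri} shows that $S_\ve$ is of
type III.

Let $t>1$, and let $\mathcal{F}$ be the open set of all $\ve<0$ for which
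$\hi''>0$ somewhere. Since $Z=0$ for $\ve=0$, Lemma~\ref{lin} shows that
$\mathcal{F}$ contains all negative $\ve$ close to $0$. It is disjoint from the
nonempty open set $\cE_{\mathrm{II}}^-$. Hence we may fix $\ve<0$ lying in
neither set. Then $\hi''\le0$ everywhere and, by (\ref{exp}), $\hi''<0$ near
$-\infty$.

As $x\to-\infty$, both $u$ and $u'$ tend to $0$, and $\hi'$ tends to $-1$.
Using (\ref{upp}-a), we conclude that $u,u'$ and $\hi'$ are negative
everywhere. In particular $\psi'>0$, which excludes type I. Next,
\[
0<V=F\big[4u'-(\psi^2)'\big]-F'v,
\]
and so $F'<0$. With these signs, (\ref{zp}) gives $Z'>0$. Since $Z\le0$ on the
open interval $(-\infty,x_*)$, it follows that $\hi''<0$ everywhere. As
$\ve\notin\cE_{\mathrm{II}}^-$, type II is excluded as well.

In both cases, Lemmas~\ref{cls} and~\ref{red} provide a smooth invariant
$t$-critical metric $g$ on $S^4$, with $\sca=\mu>0$. The Hessian of $\hi$ on
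the $(x,\theta)$ surface has the eigenvalues $F\hi''+F'\hi'/2$ and $F'\hi'/2$.
By (\ref{cnf}-b), two eigenvalues of $\ein$ thus differ by $2F\hi\hi''$. This
tends to $4\ve/3\ne0$ as $x\to-\infty$, by (\ref{exp}), and so $g$ is not
Einstein. Remark~\ref{grad} gives $B=2t\mu\ein$, and so $g$ is not Bach-flat.
Again by (\ref{exp}), $u$ is not identically zero. According to
Remark~\ref{prod}, neither is $W^+$ or $W^-$.

The antipodal map belongs to $\mathrm{O}(2)\times\mathrm{O}(3)$, and hence $g$
descends to $\bbR\mathrm{P}^4$. The last clause of the theorem follows from
(\ref{cgb}). \qed

\section{Properties of the new examples}\label{pn}

The critical value can be read off at $x_*$. In type III, $m_*=p_*=0$, so that
(\ref{mv}) gives $\int w\,dx=|F'_*|\,v_*$. As
$(|W|^2+t\sca^2)\,dg=\frac13w\,dx\,d\theta\,dh$, we get
\[
\cB_t(g)=16\pi^2v_*/3.
\]
For (\ref{rnd}) this is the familiar value $384\pi^2t$.

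When $t=1/6$, our metric has $\int|R|^2=64\pi^2+4\int|\ein|^2>64\pi^2$, and so
it is not a minimum. It is a stationary point of the gradient flow of
$\int|R|^2$, with a positive Yamabe constant. The smallness assumption in the
convergence theorems of \cite{St,Bo} therefore cannot be removed, even on
$S^4$.

All our metrics are invariant under a two-torus. By contrast, Broder and
Lafuente \cite{BL} proved that the round metric is the only torus-invariant
Einstein metric on $S^4$.

The exceptional value $t=1$ is the one for which (\ref{hyg}) has the regular
solution $H=1$. It is also the endpoint of the stability range found in
\cite{GV1}. We make no claim about $t=1$ or $t\le0$, nor about the number of
solutions of type III.

\end{document}
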